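# The tautological ring of a Jacobian with integer coefficients

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C$ be a smooth projective curve of genus $g\ge 2$ over an algebraically closed field, and let $J$ be its Jacobian. A point $o\in C$ embeds $C$ in $J$. The sum of $d$ copies of this curve is the subvariety $W_d$, and we write $w^i$ for the class of $W_{g-i}$ ($0\le i\le g$). Four operations produce new cycles from these: intersection, the Pontryagin product $*$, and the maps $k^*$ and $k_*$ induced by multiplication by an integer $k$.

Beauville [B] proved that intersection alone suffices, provided one works with rational coefficients and modulo algebraic equivalence. The resulting *tautological ring* is generated by $w^1,\dots,w^{g-1}$, and by $w^1,\dots,w^{d-1}$ if $C$ is $d$-gonal. Polishchuk found universal relations between these generators [P1], and extended the first assertion, with additional generators, to the rational Chow ring [P2]. Larger rings, symmetric products and families are treated in [Mo] and [P3].

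Beauville's method uses the Fourier transform, which has denominators. It gives no information on torsion, and does not tell whether $k_*W_d$, say, is an *integral* polynomial in the $w^i$. The Fourier formalism is available over $\mathbf Z[1/(2g+1)!]$ by [H]. Over $\mathbf Z$, to my knowledge, the tautological ring has been described only for hyperelliptic curves ([Co], [MP]). We show that no denominator is needed for any curve, even for rational equivalence.

From now on $CH(J)$ is the Chow ring **with integer coefficients**, and $A(J)$ is its quotient by algebraic equivalence. Let $\Lambda\subset \operatorname{Pic}(C)$ be a subgroup containing $o$ and a theta characteristic $\kappa$. Let $\mathcal R_\Lambda\subset CH(J)$ be the subring generated by the translates of $w^1,\dots,w^g$ by the elements of degree $0$ of $\Lambda$. Its image in $A(J)$ is $R=\mathbf Z[w^1,\dots,w^g]$. Write formally $\sum w^i=\prod(1+\lambda_i)$. For a partition $\mu$, let $m_\mu$ be the corresponding monomial symmetric function of the $\lambda_i$.

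**Theorem.** a) *The ring $\mathcal R_\Lambda$ is stable under the Pontryagin product and its divided powers, and under $k^*$ and $k_*$ for all $k\in\mathbf Z$. In particular, $R$ is the smallest subgroup of $A(J)$ which contains the $W_d$ and is stable under the four operations.*

b) *Suppose that $C$ has a morphism of degree $d$ onto $\mathbf P^1$. Then $m_\mu=0$ in $A(J)$ whenever $\mu$ has a part $\ge d$. The ring $R$ is generated by the $w^n$ with $n=j\ell^r$, where $1\le j<d$, $\ell$ is prime and $r\ge0$.*

Tensoring with $\mathbf Q$ gives back Beauville's theorem, since the $m_{(n)}$ are the power sums. Taking $\Lambda=\mathbf Zo+\mathbf Z\kappa$, we see that all cycles obtained from the $W_d$ by the four operations lie in a finitely generated subgroup of $CH(J)$. The prime powers in b) cannot be avoided: numerically $w^i=(w^1)^i/i!$, so $w^n$ is indecomposable when $n\le g$ is a prime power.

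In place of the Fourier transform of cycles we use an exact formula on the symmetric products of $C$. It expresses every polynomial in the Chern classes of the tautological bundle through divided powers of certain $1$-cycles. We treat the total Chern class in §1, and reduce the general case to it in §2 by localization on a Quot scheme. Part a) follows in §3. In §4 we carry the formula to $J$, where it also gives an integral form of Polishchuk's relations. Part b) is proved in §5.

## 1. Cycles on symmetric products

**(1.1)** The disjoint union $C^{(\bullet)}$ of the symmetric products $C^{(n)}$, $n\ge0$, is a monoid. The map $\sigma:C^{(\bullet)}\to J$, $D\mapsto\mathcal O(D-no)$, and the maps $k:D\mapsto kD$ for $k\ge1$, are homomorphisms. Hence $\sigma_*$ and $k_*$ respect Pontryagin products. We will use two known results.

*Divided powers* ([MP], 1.5–1.7). For $X=J$ or $C^{(\bullet)}$, the ideal $CH_{>0}(X)$ of the Pontryagin ring has a divided power structure $(\gamma_q)$. If $Y$ is projective of pure dimension $>0$ and $v:Y\to X$ is a morphism, then $\gamma_q(v_*[Y])$ is the push-forward of $[\operatorname{Sym}^qY]$ by the sum map. In particular $\gamma_q$ commutes with $\sigma_*$ and $k_*$.

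*Roitman's theorem* ([R], [Mi]). On a smooth projective variety over an algebraically closed field, a torsion class in $CH_0$ with trivial Albanese image is zero.

**(1.2)** For a commutative ring $B$, let $P_B=\prod_n CH(C^{(n)})\otimes B$, with the Pontryagin product. We call $n$ the degree. For a divisor $M=\sum n_p\,p$ on $C$ and a series $h\in 1+zB[[z]]$, put
$$h[M]=\prod_p h([p])^{n_p}\in P_B .$$
This is a unit made of $0$-cycles, multiplicative in $h$ and in $M$.

Let $\phi(x)=\sum a_jx^j\in B[[x]]$. For a vector bundle $V$ we denote by $\phi(V)$ the product of the values of $\phi$ at the Chern roots of $V$. This extends to $K_0$ when $a_0$ is invertible. We attach to $\phi$ the unique series $y=\sum_{m\ge1}y_mz^m$ such that
$$y=z\,\phi(y).$$

**(1.3)** We write $\pi$ for any projection $C\times S\to S$, and $K$ for a canonical divisor. Let $N$ be a line bundle on $C\times S$, with restriction $N_p$ to $\{p\}\times S$. In $K_0(S)$ we have
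$$\pi_!(N(M))=\pi_!N+\sum n_pN_p,\qquad (\pi_!N)^\vee=-\pi_!(N^{-1}(K)).\tag{1}$$

Let $\mathcal D\subset C\times C^{(n)}$ be the universal divisor. Put $L_p=\mathcal O(\mathcal D)_p$. Then $x_p=c_1(L_p)$ is the class of the divisor $p+C^{(n-1)}$. Let $V_n(M)$ be the dual of the rank $n$ bundle $\pi_*\mathcal O_{\mathcal D}(M)$, and let $V_n=V_n(0)$. By (1),
$$V_n(M)=\chi(M)+\pi_!\,\mathcal O(\mathcal D+K-M)=V_n+\sum n_p(1-L_p).\tag{2}$$
Our object of study is $Z(\phi)=\sum_n\phi(V_n)\in P_B$.

**Lemma 1.4.** *For any points $p_1,\dots,p_s$ of $C$, the intersection product $x_{p_1}\cdots x_{p_s}\cdot Z(\phi)$ equals $y([p_1])*\dots*y([p_s])*Z(\phi)$.*

*Proof.* Let $i:C^{(n-1)}\to C^{(n)}$ be the addition of a point $p$. We have $i^*L_{p'}=L_{p'}$ for every $p'$. Thus intersection with $x_{p'}$ commutes with the operator $\tau=i_*=[p]\,*$, and it suffices to treat one point $p$.

Let $\xi=i_*i^*$ be intersection with $x_p$. The operators $\xi,\tau$ make $P_B$ a module over $B[[\xi,\tau]]$. By (1) and (2), $i^*V_n=V_{n-1}+L_p$, so $\xi-\tau\phi(\xi)$ kills $Z(\phi)$. This series is $\xi-y(\tau)$ times a unit. ∎

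Combining the lemma with (2), we obtain, for divisors $M_j$ and series $\psi_j$ with constant term $1$,
$$\sum_n\phi(V_n)\prod_j\psi_j\bigl(V_n-V_n(M_j)\bigr)=\Bigl(\prod_j(\psi_j\circ y)[M_j]\Bigr)*Z(\phi).\tag{3}$$
For $\phi=1+x$ we have $y=z/(1-z)$. Taking $\psi=1/\phi$ gives $\sum_n c(V_n(M))=(1-z)[M]*Z(1+x)$.

**(1.5)** Put
$$\beta_m=c_{m-1}(V_m)\in CH_1(C^{(m)}),\qquad \beta=\sum_{m\ge1}\beta_m .$$
Let $Z_i$ be the $i$-dimensional part of $Z(1+x)$. Thus $Z_1=\beta$. Also $Z_0=1$, because $V_n^\vee$ has a nowhere vanishing section for $n>0$.

Let $f:C\to\mathbf P^1$ be a morphism of degree $d>0$, let $A$ be a fibre, and put $F=(1-z)[A]$. View $\mathbf P^q$ as the space of effective divisors $D'$ of degree $q$ on $\mathbf P^1$, and let $H$ be its hyperplane class. Let $Y_{q,n}\subset\mathbf P^q\times C^{(n)}$ be the scheme of pairs $(D',D)$ with $D\le f^*D'$. (Such curves $Y_{1,n}$ are used in [CG].)

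The scheme $Y_{q,n}$ is empty for $n>qd$. Otherwise it is a base change of the addition map $C^{(n)}\times C^{(qd-n)}\to C^{(qd)}$, hence is finite and flat over $\mathbf P^q$. It is also the zero scheme of a section of $\mathcal O(1)\boxtimes V_n(qA)^\vee$. Its class is therefore the top Chern class of this bundle, and
$$\sum_n(-1)^n[Y_{q,n}]=\sum_i(-H)^i\,F^q*Z_i .\tag{4}$$

**Proposition 1.6.** a) *$Z_q=\gamma_q(\beta)$ for all $q$.*

b) *$k_*\beta_m=k\,\beta_{km}$ for $k,m\ge1$.*

Thus $m\beta_m$ is the small diagonal, and a) is an integral version, for curves, of Lehn's formula [L].

*Proof.* Choose $f$ separable.

a) Addition gives a map $\operatorname{Sym}^q(\coprod_nY_{1,n})\to\coprod_nY_{q,n}$. It is an isomorphism over the dense open set of $\mathbf P^q$ where $f^*D'$ is reduced, so it is birational. Now project (4) to $C^{(\bullet)}$. By (1.1), the projection of the left side is $\gamma_q$ of the corresponding class for $q=1$. Hence
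$$(-1)^qF^q*Z_q=\gamma_q(-F*\beta)=(-1)^qF^q*\gamma_q(\beta),$$
and $F$ is a unit.

b) Give $CH(\mathbf P^1\times C^{(\bullet)})=CH(C^{(\bullet)})[H]/(H^2)$ the Pontryagin product relative to $\mathbf P^1$. Let $F(s)$ and $\beta(s)$ be obtained by multiplying the terms of degree $n$ by $s^n$. By (4),
$$e(s):=\sum_n(-s)^n[Y_{1,n}]=F(s)*(1-H\beta(s)).$$
For $1$-cycles whose components are finite over $\mathbf P^1$, this product is defined by a proper intersection and gives a cycle of the same kind. Such cycles are determined by their geometric generic fibres.

The geometric generic fibre of $e(s)$ is $\prod_i(1-s[p_i])$, where $p_1+\dots+p_d$ is the corresponding fibre of $f$. Therefore $k_*e(1)=\prod_\zeta e(\zeta)$, where $\zeta$ runs over the complex $k$-th roots of unity. Comparing the coefficients of $1$ and $H$ gives
$$k_*\beta=\sum_\zeta\beta(\zeta)=k\sum_m\beta_{km}.$$
Adjoining the roots of unity to the coefficients loses nothing, since $\mathbf Z$ is a direct summand of the ring they generate. ∎

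## 2. Multiplicative classes of the tautological bundle

**(2.1)** For $y=\sum y_mz^m\in zB[[z]]$, put
$$\operatorname{Exp}(y)=\prod_{m\ge1}\ \sum_{q\ge0}y_m^q\,\gamma_q(\beta_m)\in P_B .$$
The axioms of divided powers give $\operatorname{Exp}(y+\tilde y)=\operatorname{Exp}(y)*\operatorname{Exp}(\tilde y)$.

When $y$ is attached to $\phi$, define $\omega\in1+zB[[x,z]]$ and $\nu\in1+zB[[z]]$ by
$$x-z\phi(x)=(x-y)\,\omega(x),\qquad \nu=\omega(y)/\omega(0).$$
Fix a divisor in the class $\kappa$, and take $K=2\kappa$.

**Proposition 2.2.** *For every $\phi$ we have $Z(\phi)=\nu[\kappa]*\operatorname{Exp}(y)$.*

Formulas of this shape are known in the rational cohomology of Hilbert schemes of surfaces [N], and for intersection numbers on $C^{(n)}$ ([W], [OP]). Localization on Quot schemes is used in [OP] to compute such numbers. Here it serves to show that both sides satisfy the same regularity condition, which turns out to be very restrictive.

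Put $\hat Z(\phi)=\nu[-\kappa]*Z(\phi)$. Let $b(x)$ be a polynomial of arbitrary degree with indeterminate coefficients $b_j$, and let $u$ be another indeterminate. Set
$$\phi^{(1)}(x)=\frac{b(x)}{u-x},\qquad\phi^{(2)}(x)=-\frac{b(u+x)}{u+x}.$$
These are power series in $x$ over $B_0[1/u]$, where $B_0=\mathbf Z[u,b_j]$. Let $y^{(i)},\omega^{(i)},\nu^{(i)}$ be the associated series. We call an expression *regular* if it involves no negative power of $u$.

**Lemma 2.3.** *Both $y^{(1)}+y^{(2)}$ and $\hat Z(\phi^{(1)})*\hat Z(\phi^{(2)})$ are regular.*

*Proof.* Dividing by $x(x-u)$ order by order in $z$, we obtain a factorization
$$x(x-u)+zb(x)=(x^2-e_1x+e_2)\,U(x),$$
with $e_1,e_2\in B_0[[z]]$ and $U\in1+zB_0[x][[z]]$. The series $r_1=y^{(1)}$ and $r_2=u+y^{(2)}$ are roots of the left side, and their difference is invertible. So the quadratic factor is $(x-r_1)(x-r_2)$. It follows that $y^{(1)}+y^{(2)}$ and $U(r_1)U(r_2)$ are regular. Moreover
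$$\omega^{(1)}(x)=\frac{r_2-x}{u-x}\,U(x),\qquad \omega^{(2)}(x)=\frac{u+x-r_1}{u+x}\,U(u+x).$$
Setting $h=\dfrac{(u-r_1)\,r_2}{u\,(r_2-r_1)}$, we find that
$$h^2\,\nu^{(1)}\nu^{(2)}=\frac{U(r_1)\,U(r_2)}{U(0)\,U(u)}$$
is regular. It therefore suffices to prove that $h[K]*Z(\phi^{(1)})*Z(\phi^{(2)})$ is regular.

Let $X_n$ be the smooth projective variety of length $n$ quotients of $\mathcal O_C^{\oplus2}$, with universal quotient $\mathcal Q$. Put $\mathcal V=(\pi_*\mathcal Q)^\vee$. The determinant of the inclusion of the kernel defines a morphism $\rho:X_n\to C^{(n)}$.

Let $\mathbf G_m$ act on $\mathcal O_C^{\oplus2}$ through the characters $(1,\mathbf t^{-1})$, where $\mathbf t$ is the standard character, and put $u=c_1(\mathbf t)$. The fixed components are the products $C^{(n_1)}\times C^{(n_2)}$ with $n_1+n_2=n$. On such a component, $\rho$ is the addition map and $\mathcal V=V_{n_1}\oplus\mathbf tV_{n_2}$. The normal bundle is $\mathbf t^{-1}N_{12}\oplus\mathbf tN_{21}$, where $N_{ij}=\pi_*\mathcal O_{\mathcal D_j}(\mathcal D_i)$. By (1) and (2),
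$$\begin{aligned}
N_{12}^\vee&=\pi_!\mathcal O(K+\mathcal D_2-\mathcal D_1)-\pi_!\mathcal O(K-\mathcal D_1),& V_{n_1}^\vee&=1-g-\pi_!\mathcal O(-\mathcal D_1),\\
N_{21}&=\pi_!\mathcal O(\mathcal D_2)-\pi_!\mathcal O(\mathcal D_2-\mathcal D_1),& V_{n_2}&=1-g+\pi_!\mathcal O(K+\mathcal D_2).
\end{aligned}$$
Write $K=\sum k_p\,p$, and use the indices $1,2$ for the two factors. Applying (1) again,
$$N_{12}^\vee+N_{21}=V_{n_1}^\vee+V_{n_2}+\sum_pk_p\,(1-L_{1,p}^{-1})(1-L_{2,p}).$$
The Euler class of the normal bundle is $(-1)^{n_2}$ times that of $\mathbf t(N_{12}^\vee+N_{21})$. It becomes invertible once $u$ is inverted, and the quotient of $b(\mathcal V)$ by it is
$$\phi^{(1)}(V_{n_1})\;\phi^{(2)}(V_{n_2})\;\prod_p\left(\frac{(u-x_{1,p})(u+x_{2,p})}{u\,(u+x_{2,p}-x_{1,p})}\right)^{k_p}.$$

The localization formula [EG] holds here without inverting any integer. Indeed, a subsheaf of $\mathcal O_C^{\oplus2}$ stable under a nontrivial subgroup scheme of $\mathbf G_m$ splits along the two summands. So stabilizers are trivial outside the fixed locus, and the equivariant Chow group of this open set is killed by a power of $u$. After inverting $u$, every class therefore comes from the fixed locus, and the self-intersection formula identifies it as usual.

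Using Lemma 1.4 on each factor, we conclude that
$$\sum_n\rho_*\,b(\mathcal V)=h[K]*Z(\phi^{(1)})*Z(\phi^{(2)}).$$
The left side is a push-forward in equivariant Chow groups, so it is regular. ∎

We now give $a_j$ degree $1$ and weight $j$. A polynomial $\varepsilon$ in the $a_j$ is regarded as a function of the series $\sum a_jx^j$.

**Lemma 2.4.** *Let $G$ be an abelian group. Let $\varepsilon\in G[a_0,a_1,\dots]$ be homogeneous of degree $n\ge1$ and of weight $n-q$, with $q\ge0$. Suppose that $\varepsilon(1+x)=0$, and that $\varepsilon(\phi^{(1)})+\varepsilon(\phi^{(2)})$ is regular for $b$ of any degree. Then $\varepsilon=0$ if $q>0$, and $\varepsilon$ is torsion if $q=0$.*

*Proof.* The hypotheses are integral linear equations on finitely many coefficients. Their solutions form the group $\operatorname{Hom}(G_0,G)$ for a finitely generated abelian group $G_0$. It thus suffices to prove that $\varepsilon=0$ in two cases: $G=\mathbf F_\ell$ with $q>0$, and $G=\mathbf Q$ with $q=0$.

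The first hypothesis says that $a_0^qa_1^{n-q}$ does not occur in $\varepsilon$. This settles $n=1$, so let $n\ge2$. For reasons of weight, the only other possible monomial not divisible by $a_0^2$ is $a_0a_1^{n-2}a_2$, and it requires $q=0$. Call its coefficient $\theta$.

Put $a(x)=\sum_{j\le n}a_jx^j$ and $\bar a(x)=a(x)/x$. Specialize $b$ to $(u-x)a(x)-cx$, with $c$ an indeterminate. Then
$$\phi^{(1)}=a(x)-c\sum_{j\ge1}u^{-j}x^j,\qquad\phi^{(2)}=c+x\,\bar a(u+x).$$
Taking the coefficient of $c$ in the second hypothesis, we see that
$$\sum_{j\ge1}u^{-j}\,\frac{\partial\varepsilon}{\partial a_j}\quad\text{is the polar part of}\quad\theta\,\bar a(u)^{n-2}\,\bar a'(u).$$
The coefficient of $a_0a_1^{n-2}u^{-2}$ is $\theta$ on the left and $-\theta$ on the right. So $\theta=0$ in both of our cases, and $\partial\varepsilon/\partial a_j=0$ for $j\ge1$.

Next take $b$ generic and replace it by $b+c(u-x)$. This adds $c$ to $\phi^{(1)}$ and does not change the constant term of $\phi^{(2)}$. Hence $\eta(\phi^{(1)})$ is regular, where $\eta=\partial\varepsilon/\partial a_0$.

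Suppose $\eta\ne0$. Use as coordinates the coefficients $a_j^*$ of the reciprocal series $1/\sum a_jx^j$, and write $\eta=\eta^*/(a_0^*)^e$, where the polynomial $\eta^*$ is not divisible by $a_0^*$. We have $e>0$, because $\eta$ has degree $1-n<0$ in these coordinates. Now $1/\phi^{(1)}=(u-x)/b(x)$. Its constant term vanishes at $u=0$, while its next $n$ coefficients remain algebraically independent there if $\deg b\ge n$. So $\eta(\phi^{(1)})$ has a pole, a contradiction.

Thus all partial derivatives of $\varepsilon$ vanish. Over $\mathbf Q$ this gives $\varepsilon=0$. Over $\mathbf F_\ell$, a nonzero $\varepsilon$ would be the $\ell$-th power of a polynomial satisfying the same hypotheses for $(n/\ell,q/\ell)$. We conclude by induction on $n$. ∎

**(2.5)** *Proof of Proposition 2.2.* We may take the $a_j$ to be indeterminates. Suppose that $\hat Z(\phi)$ and $\operatorname{Exp}(y)$ agree in degrees $<n$, and let $\varepsilon$ be their difference in degree $n\ge 1$. The term of degree $n$ of
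$$\hat Z(\phi^{(1)})*\hat Z(\phi^{(2)})-\operatorname{Exp}(y^{(1)}+y^{(2)})$$
is $\varepsilon(\phi^{(1)})+\varepsilon(\phi^{(2)})$. It is regular by Lemma 2.3. For $\phi=1+x$ we have $\nu=1$, so $\varepsilon(1+x)=0$ by Proposition 1.6 a).

The coefficients of $z^m$ in $y$ and $\nu$ have degree $m$, and weights $m-1$ and $m$ respectively. Hence the component of $\varepsilon$ in $CH_q(C^{(n)})$ has degree $n$ and weight $n-q$. By Lemma 2.4, the coefficients of $\varepsilon$ are torsion $0$-cycles.

Let $\operatorname{alb}:CH_0(C^{(n)})\to\operatorname{Pic}(C)$ be given by $[D]\mapsto\mathcal O(D)$. On cycles of degree zero this is the Albanese map. The group $\mathbf Z\kappa$ is torsion free, as $g\ge2$. By Roitman's theorem it suffices to show that $\operatorname{alb}$ sends the coefficients of $\varepsilon$ into $\mathbf Z\kappa$.

The pair $(\deg,\operatorname{alb})$ is a homomorphism from the Pontryagin ring of $0$-cycles to the square-zero extension $\mathbf Z\oplus\operatorname{Pic}(C)$. Recording $n$ by the variable $z$, it sends $\nu[-\kappa]$ to $\nu^{1-g}\bigl(1-(z\nu'/\nu)\,\kappa\bigr)$. It remains to treat the $0$-cycles $\xi$ which are polynomials in the $c_i(V_n)$.

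The class $\operatorname{alb}(\xi)$ is the projection to $C$ of $\mathcal D\cdot\pi^*\xi$. We claim that every $0$-dimensional monomial in $\mathcal D$, $K$ and the $c_i(V_n)$ on $C\times C^{(n)}$ projects into $\mathbf ZK$. This is clear if $\mathcal D$ does not occur. Otherwise restrict to $\mathcal D\cong C\times C^{(n-1)}$, with universal divisor $\mathcal D'$. There $\mathcal O(\mathcal D)$ becomes $\mathcal O(\mathcal D'-K)$, and $V_n$ becomes $V_{n-1}+\mathcal O(\mathcal D')$ in $K_0$. The claim follows by induction on $n$. ∎

## 3. Proof of part a)

Let $T_n\subset CH(C^{(n)})$ be the subring generated, under intersection, by the Chern classes of the $V_n(M)$ for $M\in\Lambda$. Put $T=\bigoplus T_n$.

**Proposition 3.1.** *The group $T$ is the Pontryagin subring generated by the $\gamma_q(\beta_m)$ and by the coefficients of the series $h[M]$, where $M\in\Lambda$ and $h$ has indeterminate coefficients. It is stable under divided powers and under $k_*$ for $k\ge1$.*

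*Proof.* Take divisors $M_1=\kappa,M_2,\dots,M_s$ with classes in $\Lambda$, repetitions being allowed. Take series $\phi,\psi_1,\dots,\psi_s$ with constant term $1$ and otherwise indeterminate coefficients. The monomial symmetric functions are a $\mathbf Z$-basis of the ring of symmetric functions. So, as the $M_j$ vary, the coefficients in each degree of the left side of (3) span $T$.

By Proposition 2.2, the right side of (3) is
$$h_1[M_1]*\dots*h_s[M_s]*\operatorname{Exp}(y),$$
with $h_1=\nu\cdot(\psi_1\circ y)$ and $h_j=\psi_j\circ y$ for $j>1$. Here $y_1=1$. The $y_m$ with $m\ge2$, together with the nonconstant coefficients of the $h_j$, are obtained from our indeterminates by a unitriangular change of variables over $\mathbf Z$. Such a change preserves the span of the coefficients.

In the new variables, each coefficient in a given degree is a product of one coefficient of each $h_j[M_j]$ with a monomial $\prod_m\gamma_{q_m}(\beta_m)$, and all such products occur. This proves the first assertion.

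Stability under divided powers follows from their axioms. Finally, $k_*(h[M])=h(z^k)[M]$, and $k_*\gamma_q(\beta_m)=k^q\gamma_q(\beta_{km})$ by Proposition 1.6 b). ∎

**(3.2)** Let $\mathcal L$ be the Poincaré bundle on $C\times J$, trivial on $\{o\}\times J$, and put $E_M=\pi_!\mathcal L(M)\in K_0(J)$. Mattuck's formula [Ma] reads
$$c(-E_0)=1+w^1+\dots+w^g .$$
We have $E_{M+o}=E_M+1$, and for $\deg M=0$ the class $E_M$ is the pull-back of $E_0$ under translation by $M$. Hence $\mathcal R_\Lambda$ is generated by the Chern classes of the $E_M$, $M\in\Lambda$. By (1), $E_M-E_0$ is additive in $M$. So $\mathcal R_\Lambda$ is a finitely generated group whenever $\Lambda$ is.

Since $\mathcal O(\mathcal D)=(1\times\sigma)^*\mathcal L(no)\otimes L_o$, formula (2) gives
$$V_n(M)=\chi(M)+L_o\otimes\sigma^*E_{K-M+no}.\tag{5}$$
Also $x_o=c_1(V_n)-c_1(V_n(o))$. It follows that $T_n$ is generated by $x_o$ and $\sigma^*\mathcal R_\Lambda$. With the convention $w^i=0$ for $i\notin[0,g]$, we have
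$$\sigma_*(x_o^j)=w^{g-n+j}.\tag{6}$$
By the projection formula, $\sigma_*T_n\subset\mathcal R_\Lambda$, with equality for $n=g$. Thus $\mathcal R_\Lambda=\sigma_*T$. Proposition 3.1 shows that it is stable under $*$, under divided powers, and under $k_*$ for $k\ge1$.

The case of $0_*$ is trivial, and $(-1)_*=(-1)^*$. Only the pull-backs remain. Let $\Psi^k$ denote the Adams operations.

**Proposition 3.3.** *For all $k\in\mathbf Z$ we have $k^*E_\kappa=k\,\Psi^kE_\kappa$ in $K_0(J)$. Consequently the classes $\bar w^i=c_i(-E_\kappa)$, which are translates of the $w^i$, satisfy*
$$k^*\sum_i\bar w^i=\Bigl(\sum_ik^i\,\bar w^i\Bigr)^k\quad\text{in }CH(J).$$

*Proof.* The second assertion follows from the first, since $c_i(\Psi^kE)=k^ic_i(E)$. The first is clear for $k=0$, and is Serre duality for $k=-1$. So let $k>0$, and put $\delta=k^*E_\kappa-k\Psi^kE_\kappa$.

Choose a finite morphism $f:C\to\mathbf P^1$. As in [GK], we push the Poincaré bundle down to $\mathbf P^1\times J$, setting $\mathcal W=(f\times1)_*\mathcal L(\kappa)\otimes\mathcal O(1)$. We have $K_0(\mathbf P^1\times J)=K_0(J)\oplus K_0(J)\,\eta$, where $\eta$ is the class of a point of $\mathbf P^1$. The coefficient of $\eta$ is obtained by twisting by $\mathcal O(-1)$ and projecting to $J$, so for $\mathcal W$ it is $E_\kappa$. Since $\Psi^k\eta=k\eta$, the class $\delta$ is the coefficient of $\eta$ in
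$$\Delta=(1\times k)^*\mathcal W-\Psi^k\mathcal W .$$

By Newton's formulas, $\Delta$ is an integral combination of $(1\times k)^*\mathcal W$ and tensor products of exterior powers of $\mathcal W$. Over a geometric point $t$ of $\mathbf P^1$, the bundle $\mathcal W$ is a successive extension of the $\mathcal L_p\in\operatorname{Pic}^0(J)$, for $p\in f^*t$. So all these bundles are fibrewise successive extensions of elements of $\operatorname{Pic}^0(J)$. As $k^*\mathcal L_p=\mathcal L_p^{\otimes k}$, the subquotients cancel formally in $\Delta$.

Now apply the Fourier–Mukai transform along $J$. By [Mu] it is an isomorphism $K_0(J)\to K_0(\hat J)$, and it takes $N\in\operatorname{Pic}^0(J)$ to the skyscraper sheaf at $N^{-1}$ in degree $g$. By base change, each of our bundles goes to a complex on $\mathbf P^1\times\hat J$ with support finite over $\mathbf P^1$. The $1$-cycles of these complexes can be read on the geometric generic fibre, so they cancel in $\Delta$. The transform of $\Delta$ is therefore a combination of classes of closed points. Transforming back, we get
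$$\delta=\sum n_i[N_i],\qquad N_i\in\operatorname{Pic}^0(J).$$

Let $\xi=\sum n_i\,(N_i)\in CH_0(\hat J)$. By Grothendieck–Riemann–Roch, $\operatorname{ch}_jE_\kappa=\pi_*c_1(\mathcal L)^{j+1}/(j+1)!$, so $\operatorname{ch}\delta=0$. Hence $\delta$ is torsion, and by Mukai's isomorphism so is $\xi$. The Albanese image of $\xi$ is
$$\det\delta=k^*\det E_\kappa\otimes(\det E_\kappa)^{-k^2}.$$
This is trivial, because $\det E_\kappa$ is symmetric by the case $k=-1$. Roitman's theorem gives $\xi=0$, hence $\delta=0$. ∎

By (1), $E_M-E_\kappa$ is a combination of the $\mathcal L_p$, on which $k^*$ and $\Psi^k$ agree. Therefore
$$k^*E_M=\Psi^k\bigl(E_M+(k-1)E_\kappa\bigr).$$
For $M\in\Lambda$ the Chern classes of the right side lie in $\mathcal R_\Lambda$. This completes the proof of part a). ∎

## 4. An inversion formula on the Jacobian

We keep the notation $\beta_m$ for $\sigma_*\beta_m$, and define $1$-cycles $\alpha_n\in CH_1(J)$, $n\ge1$, by
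$$\beta_m=\sum_{n\ge1}\binom mn\alpha_n .$$
In particular $\alpha_1=[C]$. Let $s(v)=s_1v+\dots+s_Nv^N$ have indeterminate coefficients, and let $t(x)=\sum_{j\ge1}t_jx^j$ be its inverse for composition. For a partition $\mu$ put $t_\mu=\prod t_{\mu_i}$.

**Proposition 4.1.** *In $A(J)[s_1^{\pm1},s_2,\dots,s_N]$ we have*
$$s_1^g\,\sum_\mu t_\mu\,m_\mu\;=\;\prod_{n=1}^N\ \sum_{q\ge0}s_n^q\,\gamma_q(\alpha_n),\tag{7}$$
*where the product on the right is the Pontryagin product. If $K\sim(2g-2)o$, the same identity holds with $CH(J)$ in place of $A(J)$.*

*Proof.* Modulo algebraic equivalence, $c(-E_{K+no})=\prod(1+\lambda_i)$. Likewise $\sigma_*(\nu[\kappa])$ becomes the scalar $\nu^{g-1}$ when the degree is recorded by $z$. If $\kappa=(g-1)o$, both facts hold in $CH(J)$. This is the only use of algebraic equivalence below.

Let $a_0$ be invertible, and put $\zeta(x)=x/\phi(x)$, the inverse series of $y$. By (5),
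$$\phi(V_n)=a_0^{1-g}\,\phi(x_o)^{n+g-1}\prod_i\frac{\phi(x_o)}{\phi(x_o+\lambda_i)} .$$
By (6), $\sigma_*(x_o^j)$ is the residue of $x^{j+g-n-1}\prod_i(1+\lambda_i/x)\,dx$. Hence
$$\sigma_*\phi(V_n)=\operatorname{Res}\,\zeta(x)^{-n}\,\Omega(x)\,dx,\qquad \Omega(x)=\Bigl(\frac{x\phi(x)}{a_0}\Bigr)^{g-1}\prod_i\frac{\zeta(x+\lambda_i)}{\zeta(x)} .$$
The series $\Omega$ has at most a simple pole. Substituting $x=y(z)$ in the residue gives $\sum_nz^n\sigma_*\phi(V_n)=z\,y'\,\Omega(y)$.

We have $\omega(0)=a_0z/y$ and $\omega(y)=1-z\phi'(y)=y/(zy')$. Thus $y\phi(y)/a_0=\nu\,zy'$. After cancelling $\nu^{g-1}$, Proposition 2.2 becomes
$$\prod_m\sum_q(y_mz^m)^q\,\gamma_q(\beta_m)=(zy')^g\,\prod_i\frac{\zeta(y+\lambda_i)}{z}.$$

Choose $\phi$ so that $y$ is a polynomial of degree $N$ with indeterminate coefficients, $y_1$ being inverted. The series $\lambda\mapsto\zeta(y+\lambda)/z-1$ is inverse to $s(v)=y(z+zv)-y(z)$, whose coefficients are $s_n=\sum_m\binom mn y_mz^m$. For these values, $s_1=zy'$ and $\sum s_n\alpha_n=\sum y_mz^m\beta_m$.

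So the last identity is (7) after this substitution. The $s_n$ are obtained from the $y_mz^m$ by a unimodular linear change, so the substitution is injective for any group of coefficients. ∎

**(4.2)** The right side of (7) has no pole along $s_1=0$. The polar coefficients of the left side are therefore integral relations, valid for every curve of genus $g$. For $g=7$, for instance, the coefficient of $s_2^3/s_1$ gives
$$5m_{(4,1)}+2m_{(3,2)}=0 .$$

*Over $\mathbf Q$ these relations span exactly Polishchuk's ideal.* To see this, work in the ring of symmetric functions $\mathbf Q[p_1,p_2,\dots]$, with $p_n=-\sum\lambda_i^n/n!$, and let $s$ be an arbitrary series. By [P1], that ideal is $I_g=\bigcap_r\operatorname{Im}D^r$, where
$$D=-g\,\partial_{p_1}+\tfrac12\sum_{m,n\ge1}\binom{m+n}m\,p_{m+n-1}\,\partial_{p_m}\partial_{p_n}.$$
Put $\tau(x)=\sum\tau_nx^n/n!=-\log(1+t(x))$, so that $\sum t_\mu m_\mu=\exp\sum\tau_np_n$. A homogeneous linear form takes this series to a polynomial $\Phi$ in the $\tau_n$. The transpose of $D$ acts on $\Phi$ as $\partial-g\tau_1$, where $\partial$ is the derivation with $\partial\tau=\tau\tau'$.

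In the coordinates $s_n$ we have $\partial s(v)=\log(1+v)$ and $\tau_1=-1/s_1$. So the transpose of $D$ acts on $s_1^g\Phi$ as the constant vector field $\partial$, with $\partial s_1=1$. The form kills $I_g$ if and only if some power of $\partial$ kills $s_1^g\Phi$. This happens if and only if $s_1^g\Phi$ has no pole.

## 5. Curves with a pencil of degree $d$

Let $f:C\to\mathbf P^1$ have degree $d$, and let $\Gamma_n\in CH_1(J)$ be the push-forward of the curve $Y_{1,n}$ of (1.5).

**Proposition 5.1.** *In $A(J)$ we have $m_\mu=0$ whenever $\mu$ has a part $\ge d$. The group $R$ is spanned by the classes $\gamma_{q_1}(\Gamma_1)*\dots*\gamma_{q_{d-1}}(\Gamma_{d-1})$.*

With rational coefficients, the first assertion is the theorem of Colombo and van Geemen [CG].

*Proof.* The scheme $Y_{1,n}$ is empty for $n>d$, and $Y_{1,d}\cong\mathbf P^1$ is contracted in $J$. Let $I$ be the ideal of the Pontryagin ring of $J$ generated by the $0$-cycles of degree $0$. It consists of algebraically trivial cycles. Formula (4) for $q=1$ gives
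$$(1-z)^d\sum_m\beta_mz^m\equiv\sum_{n=1}^{d-1}(-1)^{n-1}\Gamma_n\,z^n\pmod I.\tag{8}$$
For a $0$-cycle $\xi$ and a $1$-cycle $\alpha$ we have $\gamma_q(\xi*\alpha)=\xi^{*q}*\gamma_q(\alpha)$. So $1$-cycles which are congruent modulo $I$ have congruent divided powers. The second assertion now follows from (8), Proposition 3.1 and (3.2).

Next, $\sum\beta_mz^m=\sum\alpha_nz^n(1-z)^{-n-1}$. The polynomials $z^n(1-z)^{d-1-n}$ with $0\le n<d$ form a $\mathbf Z$-basis of the polynomials of degree $<d$. Hence (8) implies $\alpha_n\in I$ for $n\ge d$.

Take $N\ge\max(g,d)$ in (7). The right side then involves only $s_1,\dots,s_{d-1}$. Since $\mathbf Z[s_1^{\pm1},s_2,\dots,s_j]=\mathbf Z[t_1^{\pm1},t_2,\dots,t_j]$ for all $j\le N$, the polynomial $\sum t_\mu m_\mu$ involves only $t_1,\dots,t_{d-1}$. ∎

**(5.2)** *End of the proof of part b).* Let $n=ab$, and let $(a^b)$ be the partition with $b$ parts equal to $a$. The identity
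$$\prod_i(1-\lambda_i^ax^a)=\prod_{\zeta^a=1}\ \sum_j(-\zeta x)^jw^j$$
of symmetric functions shows that $m_{(a^b)}$ is $\pm a\,w^n$ plus an integral polynomial in $w^1,\dots,w^{n-1}$. So $a\,w^n\in\mathbf Z[w^1,\dots,w^{n-1}]$ for every divisor $a\ge d$ of $n$.

Suppose that $n$ is not of the form $j\ell^r$ with $j<d$. Then for each prime $\ell$ we may take for $a$ the prime-to-$\ell$ part of $n$. These integers have greatest common divisor $1$, so $w^n\in\mathbf Z[w^1,\dots,w^{n-1}]$. ∎

**Corollary 5.3.** *If $C$ is hyperelliptic and $o$ is a ramification point, then $w^i\cdot w^j=\binom{i+j}{i}\,w^{i+j}$ in $CH(J)$.*

*Proof.* Taking $A=2o$, the congruence (8) is an equality, so $\alpha_n=0$ for $n\ge2$. Since $K\sim(2g-2)o$, formula (7) holds in $CH(J)$. It reads $\prod_i(1+t(\lambda_i))=\sum_it_1^iw^i$. Apply this with $1+t(x)=(1+ax)(1+bx)$. ∎

The case $j=1$ is due to Collino [Co]. The general case was known up to $2$-torsion ([MP], Theorem 2.3, where the ground field need not be algebraically closed).

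**Corollary 5.4.** *If $C$ is trigonal, the group $R$ is spanned by the classes $[W_a]*[-W_b]$.*

*Proof.* Here $\Gamma_1=[C]$, and $\Gamma_2$ is a translate of $[-C]$. Moreover $\gamma_a[C]=[W_a]$ for $a\le g$. ∎

**(5.5)** We have not determined all the relations in $R$ for a very general curve. Over $\mathbf Q$, Polishchuk [P1] conjectures that those of (4.2) suffice. Over $\mathbf Z$ they do not: in genus $4$ they give $2m_{(3)}=0$, whereas Proposition 5.1 gives $m_{(3)}=0$. I do not know whether every element of $I_g$ with integer coefficients in the $w^i$ vanishes in $A(J)$.
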